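\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{fact}[equation]{Fact}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\BP}{\mathbb{BP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Zp}{\Z_{(2)}}
\newcommand{\Zq}{\Z/(2)}
\newcommand{\Zqq}{\Z/(2^q)}
\newcommand{\pontr}{\hat p_1}
\newcommand{\uhat}{\hat u}
\newcommand{\vhat}{\hat v}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{The $ER(n)$-cohomology of $\CP^m$ and $B\Zqq$ at every height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Real Johnson-Wilson cohomology $ER(n)^*(\CP^m)$ for all $n$ and $m$. In degrees divisible by $2^{n+2}$ it is a polynomial ring on the Pontryagin class modulo $n+1$ explicit monomials. In all degrees we determine the Bockstein spectral sequence, where differentials of every odd length up to $2^{n+1}-1$ occur. We also compute $ER(n)^*(B\Zqq)$ for all $n$ and $q$.
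\end{abstract}

\maketitle

\section{Introduction}

Everything in this paper is localized at $2$. The Johnson-Wilson theory $E(n)$, $n\ge1$, has coefficients $\Zp[v_1,\dots,v_{n-1},v_n^{\pm1}]$, with $v_k$ in degree $-2(2^k-1)$. Complex conjugation gives it an involution $c$, and the Real Johnson-Wilson theory $ER(n)$ of \cite{HK,KWfib} is the spectrum of homotopy fixed points. The first of these theories is $ER(1)=KO_{(2)}$.

The $KO$-cohomology of $\CP^m$ goes back to Sanderson \cite{San} and Fujii \cite{Fuj}. Kitchloo, Lorman and Wilson \cite{KLW} computed $ER(2)^*(\CP^m)$, in eight cases according to $m$ mod $8$, and also $ER(2)^*(B\Zqq)$. They went on to products of copies of $\CP^\infty$ and to the classifying spaces of the unitary groups, again for $n=2$, in \cite{KLWprod}. For general $n$, Kitchloo and Wilson computed $ER(n)^*(B\Zq)$ \cite{KWimm}, Lorman computed $ER(n)^*(\CP^\infty)$ \cite{Lor}, and Balderrama treated the infinite stunted real projective spaces \cite{Bal}. Complex projective spaces are studied with other higher real $K$-theories in \cite{BB}. Our purpose is to remove the restriction $n\le2$ for $\CP^m$ and $B\Zqq$.

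As in \cite{KLW}, we work with the cofibration of \cite{KWfib},
\[
\Sigma^{\lambda}ER(n)\xrightarrow{\ x\ }ER(n)\lra E(n),\qquad \lambda=2^{2n+1}-2^{n+2}+1,
\]
in which $2x=0$ and $x^{2^{n+1}-1}=0$. In the resulting Bockstein spectral sequence (BSS), the image of $d_r$ is the module of \emph{$x^r$-torsion generators}. The full list of these needs some notation and is given in Section \ref{statements}. Here we state the parts of the answer that need very little.

For $w\in E(n)^{2i}(X)$ put $\hat w=v_n^{i(2^n-1)}w$. With $\vhat_0=2$, all the $\vhat_k$ lie in
\[
ER(n)^{2^{n+2}*}=\Zp[\vhat_1,\dots,\vhat_{n-1},v_n^{\pm2^{n+1}}],
\]
and $\vhat_n$ is a unit. If $u$ is the complex orientation, then $\uhat c(\uhat)$ lifts to a Pontryagin class $\pontr\in ER(n)^{2(1-\lambda)}(\CP^\infty)$ \cite[Section 5]{Lor}. Define
\[
N_k(m)=\#\{\,0\le i<m:\text{ the digit of $2^k$ in the binary expansion of $i$ is }0\,\}.
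\]

\begin{thm}\label{thmone}
For all $n\ge1$ and $m\ge0$, with $N_k=N_k(m+1)$, there is an isomorphism of rings
\[
ER(n)^{2^{n+2}*}(\CP^m)=ER(n)^{2^{n+2}*}[\pontr]\big/\big(2\pontr^{N_0},\ \vhat_1\pontr^{N_1},\ \dots,\ \vhat_{n-1}\pontr^{N_{n-1}},\ \pontr^{N_n}\big).
\]
\end{thm}

We have $N_0\le N_1\le\dots\le N_n$, so $\pontr$ has height exactly $N_n$, while its image in $E(n)^*(\CP^m)$ has height $N_0=\lfloor m/2\rfloor+1$. Thus there can be as many as $2^{n-1}$ nonzero powers that $E(n)$ does not see. For $n=3$ and $m=16l+i$, the exponents are $8l$ plus the following numbers.
\[
\begin{array}{c|cccccccccccccccc}
i&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
N_0&1&1&2&2&3&3&4&4&5&5&6&6&7&7&8&8\\
N_1&1&2&2&2&3&4&4&4&5&6&6&6&7&8&8&8\\
N_2&1&2&3&4&4&4&4&4&5&6&7&8&8&8&8&8\\
N_3&1&2&3&4&5&6&7&8&8&8&8&8&8&8&8&8
\end{array}
\]
The first eight columns of the first three rows are the eight cases of \cite[Theorem 1.1]{KLW}.

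The extra powers of $\pontr$ are divisible by $x$, and dividing them as far as possible produces the generators needed in the other degrees. For $0\le j\le m$ let
\begin{equation}\label{sj}
b_j=\max\Big\{b:\ \binom jb\text{ is odd and }j+b\le m\Big\},\qquad s_j=j-b_j .
\end{equation}

\begin{thm}\label{thmtwo}
Let $n\ge1$ and $m\ge0$.
\begin{enumerate}
\item There are classes $\hat e_0,\dots,\hat e_m\in ER(n)^*(\CP^m)$, each with nonzero image in $E(n)^*(\CP^m)$, such that $\pontr^j=x^{2s_j}\hat e_j$.
\item These classes and the image of the norm $E(n)^*(\CP^m)\to ER(n)^*(\CP^m)$ generate $ER(n)^*(\CP^m)$ over $ER(n)^*$.
\item The $x^r$-torsion generators, for all $r$, are those listed in Theorem \ref{cpm}. They determine every group $ER(n)^i(\CP^m)$.
\item For each odd $r\le2^{n+1}-1$ there is an $m$ for which $d_r\ne0$.
\end{enumerate}
\end{thm}

For $B\Zqq$, let $\zeta=[2^{q-1}](\uhat)\in E(n)^*(\CP^\infty)$, formed with the hatted formal group law. Its restriction to $B\Zqq$ lifts to a class $z\in ER(n)^{1-\lambda}(B\Zqq)$. The elements $\zeta c(\zeta)$, $\zeta+c(\zeta)$, $\uhat\zeta+c(\uhat\zeta)$ and $\xi=\uhat+c(\uhat)$ are power series in $\pontr$.

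\begin{thm}\label{thmthree}
For all $n,q\ge1$, the ring $ER(n)^{2^{n+2}*}(B\Zqq)$ is
\[
\frac{ER(n)^{2^{n+2}*}[[\pontr]][z]}{\big(z^2-\zeta c(\zeta),\quad 2z-\zeta-c(\zeta),\quad \xi z-\uhat\zeta-c(\uhat\zeta)\big)} .
\]
The map to $E(n)^*(B\Zqq)$ is injective in degrees divisible by $2^{n+1}$. From $E_2$ on, the BSS for $B\Zqq$ is free on $1$ and $z$ over the BSS for $\CP^\infty$.
\end{thm}

Unlike \cite{KLW}, we use no auxiliary filtration, so the torsion generators are described as actual modules. We do not give a presentation of the rings outside the degrees divisible by $2^{n+2}$.

The proofs for $\CP^m$ have two ingredients. The first is the BSS for all the spaces $\CP^\infty/\CP^{m-1}$, computed at once. The case $m=0$ is Lorman's theorem. The idea of treating a whole family of stunted spaces together, so that the Leibniz rule forces the differentials, is Balderrama's in the real case \cite{Bal}. The second is that the divisibility of $\pontr^j$ by $x$ is governed by the classical Hopf-Stiefel condition on binomial coefficients. This supplies enough permanent cycles that a count determines all the remaining differentials.

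Section \ref{prelim} sets up the BSS and Section \ref{statements} states what it is for our spaces. Section \ref{secstunted} deals with the stunted spaces and proves Theorem \ref{thmone}. Section \ref{seczq} proves Theorem \ref{thmthree}. The classes $\hat e_j$ are constructed in Section \ref{secpowers}, and Section \ref{seccpm} completes the computation for $\CP^m$.

\section{Preliminaries}\label{prelim}

It is easiest to grade over $RO(C_2)$. Let $\sigma$ be the sign representation and $\rho=1+\sigma$. Let $\E$ be the $C_2$-spectrum $\E(n)$ with underlying spectrum $E=E(n)$ or, when we write $n=\infty$, the Real Brown-Peterson spectrum $\BP$ with $E=BP$ \cite{HK}. We use Borel cohomology, $\E^V(X)=[EC_{2+}\wedge X,\Sigma^V\E]^{C_2}$, with a base point added to unbased spaces. Projective spaces and $B\Zqq$ carry the \emph{trivial} action. By \cite[Theorems 1.1 and 1.2]{KLWmult}, $\E(n)$ has a product lifting that of $E(n)$, its cohomology of $C_2$-spaces takes values in commutative rings, and it receives a natural ring map from Real cobordism, and hence from $\BP$.

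The Euler class $a\in\E^\sigma$ gives an exact couple
\[
\E^{V-\sigma}(X)\xrightarrow{\ a\ }\E^V(X)\lra E^{\dim V}(X)\lra\E^{V+1-\sigma}(X).
\]
We call the middle map \emph{reduction}. The spectral sequence has $E_1(X)=E^*(X)[U^{\pm1}]$, with $U$ in degree $\sigma-1$, and $d_r$ has degree $1-r\sigma$. The boundaries of $d_1,\dots,d_r$ are exactly the reductions of the classes killed by $a^r$.

All our spaces have $E^*(X)$ in even degrees. An element of degree $i\rho+t(\sigma-1)$ is said to have \emph{weight} $i$ and \emph{exponent} $t$. The even differentials vanish, and
\begin{equation}\label{degree}
d_{2\ell-1}\text{ lowers the weight by }\ell-1\text{ and the exponent by }\ell .
\end{equation}
From now on $v_k$ and $u$ denote the usual classes multiplied by the power of $U$ that gives them exponent $0$. Their weights are $1-2^k$ and $1$. Let $R$ be $\Zp[v_1,\dots,v_{n-1},v_n^{\pm1}]$, or $\Zp[v_1,v_2,\dots]$ if $n=\infty$. Put $v_0=2$ and $I_k=(v_0,\dots,v_{k-1})$. The index $k$ is always finite, all elements are homogeneous, and power series rings are taken in the graded sense.

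We use the following results of \cite{HK,KWfib,KWBO}. They are summarized in \cite[Sections 2--4]{Lor} and, in the $RO(C_2)$-graded form, in \cite[Section 3]{Bal}.

\begin{fact}\label{fact}\
\begin{enumerate}
\item We have $d_1(w)=U^{-1}(w-c(w))$, where $c(U)=-U$, $c(v_k)=v_k$ and $c(u)=[-1](u)$. For $r\ge2$, $E_r$ is a $\Zq$-vector space and $d_r$ satisfies the Leibniz rule for products, internal or external.
\item The elements of $R$ are reductions of classes in $\E^\star$. For $0\le k\le n$ and $2^k\le r<2^{k+1}$,
\[
E_r(pt)=R/I_k[U^{\pm2^k}],\qquad d_{2^{k+1}-1}(U^{2^k})=v_k .
\]
\item If $n<\infty$, then $a^{2^{n+1}-1}=0$ and $U^{2^{n+1}}$ is the reduction of a unit. There is a unit $y\in\E^{-\lambda-\sigma}$ with $x=ay$, and it reduces to $v_n^{2^n-1}U^{2^{n+1}(2^{n-1}-1)}$.
\end{enumerate}
\end{fact}

Setting $y=1$ turns $\E(n)^\star(X)$ into $ER(n)^*(X)$ and our spectral sequence into the BSS of the introduction. It takes $a$, $v_k$, $u$ to $x$, $\vhat_k$, $\uhat$, and $U$ to the nonequivariant class $v_n^{2^n-1}$. We call both spectral sequences the BSS.

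Define the \emph{level} of the degree $i+j\sigma$ to be $j-i$. So $a$ has level $1$, an element of exponent $t$ has level $2t$, and $y$ has level divisible by $2^{n+2}$. For $n<\infty$ we have $E_{2^{n+1}}=0$, the elements that survive to $E_{2^{n+1}}$ are the reductions, and $\E^\star(X)$ has a finite filtration with quotients
\begin{equation}\label{filtration}
a^i\cdot\operatorname{im}d_r\ \cong\ \operatorname{im}d_r,\qquad 0\le i<r .
\end{equation}

\begin{lemma}\label{sparse}
Let $n<\infty$ and suppose that, for $1\le k\le n$, $E_{2^k}(X)$ is concentrated in exponents divisible by $2^k$. Then reduction is injective in levels $\equiv0$, and $\E^\star(X)$ is zero in levels $\equiv-1$, modulo $2^{n+1}$.
\end{lemma}

\begin{proof}
If $0<i<r$ and $2^k\le r<2^{k+1}$, then $a^i\cdot\operatorname{im}d_r$ lies in levels congruent to $i$ mod $2^{k+1}$, and $0<i<2^{k+1}-1$. So there are no nonzero multiples of $a$ in the levels named. In odd levels $E_1$ is zero.
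\end{proof}

Let $L$ be the hyperplane bundle over $\CP^\infty$. Let $p\in\E^{2\rho}(\CP^\infty)$ be the Real Euler class of the Real bundle $L\otimes_\R\C$. It reduces to $uc(u)$, which we also call $p$, and it becomes $\pontr$ when $y=1$. Put
\[
A=R[[u]],\qquad \Lambda=R[[p]],\qquad \Lambda_k=\Lambda/I_k\Lambda,\qquad \xi=u+c(u).
\]
The next lemma is essentially contained in \cite[Sections 4--8]{Lor}.

\begin{lemma}\label{algebra}
The ring $A$ is free over $\Lambda$ on $1$ and $u$, and $\Lambda$ is the ring of invariants of $c$. Let $1\le k\le n$ and $h=2^{k-1}$. In the domain $\Lambda_k$ we have $\xi=p^h\xi_k$, where $\xi_k$ has constant term $v_k$. If $k<n$, then $\xi_k\equiv p^h\xi_{k+1}$ mod $v_k$. Multiplication by $v_k$ is injective on $\Lambda_k/(p^\delta\xi_k)$ for every $\delta\ge0$.
\end{lemma}

\begin{proof}
Freeness holds because $p=-u^2+\cdots$. The claim about invariants follows since $A$ is a domain and $u-c(u)=2u+\cdots$ is nonzero. For any formal group law $F$,
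\begin{equation}\label{difference}
w-w'=(w-_Fw')\cdot(1+\text{higher terms}).
\end{equation}
So mod $I_k$ we have $\xi=u-c(u)=[2](u)(1+\cdots)=v_ku^{2h}+\cdots$. This gives $\xi_k$ and the congruence. If $k<n$ and $v_k\alpha=\beta p^\delta\xi_k$, then $\beta p^{\delta+h}\xi_{k+1}=0$ in the domain $\Lambda_{k+1}$. Hence $v_k$ divides $\beta$, and $\alpha\in(p^\delta\xi_k)$. If $k=n$, then $v_k$ is a unit.
\end{proof}

Let $P_m=\CP^\infty/\CP^{m-1}$, with $P_0=\CP^\infty_+$. It is the Thom space of $mL$, and the collapse map $P_0\to P_m$ is homotopic to the zero section. The map identifies $E_1(P_m)$ with $u^mA[U^{\pm1}]$. The diagonals $P_{m+m'}\to P_m\wedge P_{m'}$ give pairings of spectral sequences, which on $E_1$ are multiplication in $A[U^{\pm1}]$.

The class $p$ vanishes at the base point, so it defines $f\in\E^{2\rho}(P_1)$. Then $f^i\in\E^{2i\rho}(P_i)$ lifts $p^i$. In particular $p^i$ vanishes on $\CP^{i-1}$. By the Milnor sequence, every element of $\Lambda$ is therefore the reduction of a class on $\CP^\infty$, and all our differentials are $\Lambda$-linear.

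\section{Statement of results for the BSS}\label{statements}

We write $B\{g_1,g_2,\dots\}$ for the free $B$-module on the $g_i$, and $M[U^{\pm t}]$ for $M\otimes\Z[U^{\pm t}]$. The cohomology of $\CP^m$ and $B\Zqq$ is unreduced. To read the results in integer degrees, set $y=1$.

For $k\geq 1$ let $\delta_k(m)$ be the distance from $m$ to the nearest odd multiple of $2^{k-1}$.

\begin{thm}\label{stunted}
Let $1\le n\le\infty$ and $m\ge0$. For $1\le k\le n$ and $2^k\le r<2^{k+1}$,
\[
E_r(P_m)=\Lambda_k/(p^{\delta_k(m)}\xi_k)\,[U^{\pm2^k}]\,\{p^{N_{k-1}(m)}\}.
\]
The differentials $d_{2^{k+1}-1}$ are given by \eqref{dg}.
\end{thm}

For $B\Zqq$ put $\zeta=[2^{q-1}](u)$ and $\Delta=\zeta-c(\zeta)$.

\begin{thm}\label{zq}
Let $n<\infty$. The $x^1$-torsion generators for $B\Zqq$ are
\[
\left(\frac{(2,\xi)\Lambda}{\Delta(u-c(u))\Lambda}\ \oplus\ \frac{(u-c(u))\Lambda}{\Delta\Lambda}\,U\right)[U^{\pm2}].
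\]
For $1\le k\le n$, the $x^{2^{k+1}-1}$-torsion generators are $\Lambda_k/(\xi)[U^{\pm2^{k+1}}]\{v_k,v_kz\}$. There are no others.
\end{thm}

For $\CP^m$, put $N=\lfloor m/2\rfloor+1$ and $M_k=\Lambda_k/(\xi,p^N)$. In Section \ref{secpowers} we construct classes $e_j$, $0\le j\le m$, with $a^{2s_j}e_j=p^j$. Up to a unit of $\Zp$, the reduction of $e_j$ has leading term $u^{j+b_j}U^{-s_j}$. Define
\[
D_k=\{\,0\le j\le m:\ j+(j\bmod2^k)>m\,\},\qquad k\ge0,
\]
where $j\bmod 2^k$ is the least non-negative residue. For $k\ge1$ and $j\in D_k$, define
\[
r_k(j)=\begin{cases}2^k-1+2(s_j\bmod2^k)&\text{if }m\ge2^k\text{ and }(s_j\bmod2^k)<2^{k-1},\\ 2^{k+1}-1&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{cpm}
Let $n<\infty$. The $x^1$-torsion generators for $\CP^m$ are
\[
\Big((2,\xi)\cdot\big(\Lambda/(p^N)\big)\ \oplus\ \Lambda/(p^{\lceil m/2\rceil})\{(u-c(u))U\}\Big)[U^{\pm2}].
\]
For $1\le k\le n$ and $2^k\le r<2^{k+1}$, the $x^r$-torsion generators are
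\[
R/I_k[U^{\pm2^{k+1}}]\{\,v_ke_j:\ j\in D_k,\ r_k(j)=r\,\},
\]
together with the summand $v_kM_k[U^{\pm2^{k+1}}]$ when $r=2^{k+1}-1$.
\end{thm}

The kernel of $v_k$ on $M_k$ is given in Lemma \ref{kernel}, and the pages of the BSS are given in Theorem \ref{pages}.

\begin{remark}
For $n=2$ the only unusual length is $r_2(j)=5$. It occurs when $m\equiv1$ mod $4$ and $m>1$, for $j=m$ and $j=m-2$. This is the $x^5$-torsion found in \cite{KLW}. For a new example take $n=3$ and $m=10$. Then $D_1=\emptyset$, $D_2=\{10\}$ and $D_3=\{6,7,10\}$, with $s_6=2$, $s_7=4$ and $s_{10}=10$. So $v_2e_{10}$ is an $x^7$-torsion generator, $v_3e_6$ and $v_3e_{10}$ are $x^{11}$-torsion generators, and $v_3e_7$ is an $x^{15}$-torsion generator.
\end{remark}

\section{$ER(n)^*(\CP^\infty/\CP^{m-1})$}\label{secstunted}

Given $k\ge1$, put $h=2^{k-1}$ and write $m=2h\tau+i$ with $-h<i\le h$. Then
\[
N_{k-1}(m)=h\tau+\max(i,0),\qquad \delta_k(m)=h-|i| .
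\]
To pass from $k$ to $k+1$, keep $i$ if $\tau$ is even. If $\tau$ is odd, replace $i$ by $i-2h$ when $i>0$, and by $i+2h$ when $i\le0$. Omitting the argument $m$, this gives
\begin{equation}\label{recursion}
(N_k,\delta_{k+1})=\begin{cases}(N_{k-1},\ h+\delta_k)&\tau\text{ even},\\ (N_{k-1}+\delta_k,\ h-\delta_k)&\tau\text{ odd}.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{stunted}]
We use induction on $k$, for all $m$ simultaneously.

The ideal $u^mA$ has $\Lambda$-basis $p^{\lceil m/2\rceil}$, $up^{\lfloor m/2\rfloor}$. In even exponents, the $d_1$-cycles are $p^{\lceil m/2\rceil}\Lambda$ and the boundaries are generated by $2p^{\lceil m/2\rceil}$ and $\xi p^{\lfloor m/2\rfloor}$. The quotient is the stated one. In odd exponents, $\alpha p^{\lceil m/2\rceil}+\beta up^{\lfloor m/2\rfloor}$ gives a cycle when $2\alpha p^{\lceil m/2\rceil}+\beta\xi p^{\lfloor m/2\rfloor}=0$. As $\xi\ne0$ in $\Lambda_1$, this forces $\beta=2\beta'$. The element is then $\beta'p^{\lfloor m/2\rfloor}(u-c(u))$, which is a boundary. So $E_2$ is as claimed.

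Suppose $E_{2^k}$ is as claimed, with $k\le n$. By \eqref{degree} the next possible differential is $d=d_{4h-1}$. Put $W=U^{2h}$, so that $dW=v_k$. Let $T\in E_{4h-1}(P_{2h})$ be the generator $p^h$. Its annihilator in $\Lambda_k$ is $(p^h\xi_k)$, and
\[
dT=\theta\,TW^{-1}\qquad\text{for some }\theta\in\Lambda_k .
\]
We need three properties of $\theta$.

First, $T$ maps to the generator of $E_{4h-1}(P_h)$. That generator has annihilator $(\xi_k)$, and it is a permanent cycle because it is the reduction of $f^h$. So $\theta=\epsilon\xi_k$ for some $\epsilon\in\Lambda_k$.

Second, on the bottom cell $S^{4h}\subset P_{2h}$, the class $T$ restricts to $W$ times the suspension class. Hence $\theta$ has constant term $v_k$. So $\epsilon$ has constant term $1$ and is a unit.

Third, $0=ddT=\theta(\theta+v_k)TW^{-2}$, so $p^h\xi_k$ divides $\theta(\theta+v_k)$. Therefore
\[
\theta+v_k=p^h\gamma\qquad\text{for some }\gamma\in\Lambda_k .
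\]
If $k<n$, Lemma \ref{algebra} shows that $\gamma\equiv\epsilon\xi_{k+1}$ mod $v_k$.

Now let $m=2h\tau+i$ and $\delta=\delta_k(m)$, and let $g$ be the generator of $E_{4h-1}(P_m)$. If $i\ge0$, then $g$ is the product $T^\tau f^i$. If $i<0$, it is the image of $T^\tau\in E_{4h-1}(P_{2h\tau})$. In either case
\begin{equation}\label{dg}
dg=\tau\theta\,gW^{-1},\qquad d(gW)=(\tau\theta+v_k)g ,
\end{equation}
and $d$ is linear over $\Lambda[W^{\pm2}]$. If $k=n$ the next page is zero, so assume $k<n$.

If $\tau$ is even, then $d$ is multiplication by $v_k$ from odd powers of $W$ to even ones. By Lemma \ref{algebra} this is injective, with cokernel $\Lambda_{k+1}/(p^{h+\delta}\xi_{k+1})[W^{\pm2}]\{g\}$.

Let $\tau$ be odd. If $\alpha gW$ is a cycle, then $\xi_k$ divides $\alpha(\theta+v_k)$. So it divides $\alpha v_k$, and hence $\alpha$. Thus $\alpha gW$ is a multiple of $d(gW^2)=\theta gW$, and there is no homology on odd powers of $W$. The element $\alpha g$ is a cycle exactly when $p^\delta$ divides $\alpha$, and the boundaries here are generated by $p^h\gamma g$. So the homology is generated by $p^\delta g$, with annihilator $(\xi_k,p^{h-\delta}\gamma)$. This ideal contains $v_k=\theta+p^h\gamma$, and modulo $v_k$ it is $(p^{h-\delta}\xi_{k+1})$.

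By \eqref{recursion}, $E_{2^{k+1}}$ is as claimed in both cases.
\end{proof}

\begin{lemma}\label{cycles}
Let $0\le k\le n$ and $N_l=N_l(m)$. The elements of exponent $0$ in $E_1(P_m)$ that survive to $E_{2^{k+1}}$ form the ideal
\[
J_k=(v_0p^{N_0},\dots,v_{k-1}p^{N_{k-1}},p^{N_k})\subset\Lambda .
\]
\end{lemma}

\begin{proof}
The case $k=0$ was done above. Assume the result for $k-1$. For $l<k$, Theorem \ref{stunted} shows that $v_lp^{N_l}$ survives to $E_{2^{l+1}}$ and is zero there. So it is a boundary, and hence a permanent cycle. It remains to decide which elements $\alpha p^{N_{k-1}}$ are cycles for $d_{2^{k+1}-1}$. By \eqref{dg} and \eqref{recursion}, the condition is $\alpha\in I_k\Lambda+(p^{N_k-N_{k-1}})$. Since $N_l\le N_{k-1}$ for $l<k$, we get $J_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmone}]
Lemma \ref{sparse} applies to every $P_m$. Let $V$ have level divisible by $2^{n+2}$. Then $V+1$ has level $\equiv-1$, so we have an exact sequence
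\[
\E^V(P_{m+1})\lra\E^V(\CP^\infty)\lra\E^V(\CP^m)\lra\E^{V+1}(P_{m+1})=0 .
\]
Reduction is injective on the first two terms. Sum over these $V$. By Lemma \ref{cycles} and Fact \ref{fact}(3), the second term is the ring $\Lambda[U^{\pm2^{n+1}}]$, and the first is the ideal generated by $J_n$, formed with the numbers $N_l(m+1)$. Now set $y=1$.
\end{proof}

\section{$ER(n)^*(B\Zqq)$}\label{seczq}

The surjection $\Zqq\to\{\pm1\}$ defines a real line bundle. Let $z\in\E^\rho(B\Zqq)$ be the Real Euler class of its complexification. It reduces to the image of $\zeta$ in $E_1(B\Zqq)=A/([2^q](u))[U^{\pm1}]$.

\begin{proof}[Proof of Theorems \ref{thmthree} and \ref{zq}]
By \eqref{difference}, $\Delta=\zeta-c(\zeta)$ is a unit times $[2](\zeta)=[2^q](u)$. Since $\Delta U^{-1}$ is invariant, we have a short exact sequence of complexes for $d_1$,
\[
0\lra E_1(P_0)\xrightarrow{\ \Delta U^{-1}\ }E_1(P_0)\lra E_1(B\Zqq)\lra0 .
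\]
The homology $E_2(P_0)$ lies in even exponents, so the first map induces zero on it. The connecting homomorphism takes $z$ to $1$, because $d_1\zeta=\Delta U^{-1}$. Thus $E_2(B\Zqq)$ is free over $E_2(P_0)$ on $1$ and $z$. These are permanent cycles, so the same is true on all later pages.

Theorem \ref{stunted} with $m=0$ now gives the $x^r$-torsion generators for $r>1$, and Lemma \ref{sparse} gives the injectivity statement. The image of $d_1$ is spanned by the images of $(2,\xi)\Lambda$ in even exponents and of $(u-c(u))\Lambda$ in odd exponents. The anti-invariant elements of $A$ are $(u-c(u))\Lambda$, since $E_2(P_0)$ vanishes in odd exponents. So the invariant elements of $\Delta A$ are $\Delta(u-c(u))\Lambda$, and the anti-invariant ones are $\Delta\Lambda$. This gives the $x^1$-torsion generators.

In exponent $0$ the $d_1$-boundaries lie in the image of $\Lambda$. So the $d_1$-cycles are spanned over $\Lambda$ by $1$ and $z$, and they are all reductions. Hence $\E^{*\rho}(B\Zqq)$ is the image of $\Lambda+\Lambda\zeta$ in $A/\Delta A$. The sum $\Lambda+\Lambda\zeta\subset A$ is direct, as $\zeta$ is not invariant. The ideal $\Delta A$ is spanned over $\Lambda$ by the two elements
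\[
\Delta=2\zeta-(\zeta+c(\zeta)),\qquad c(u)\Delta=\xi\zeta-(u\zeta+c(u\zeta)),
\]
and both lie in $\Lambda\oplus\Lambda\zeta$. So these are the only $\Lambda$-module relations between $1$ and $z$. Finally, $\zeta^2\equiv\zeta c(\zeta)$ mod $\Delta$, which determines the product. Adjoin $U^{\pm2^{n+1}}$ and set $y=1$.
\end{proof}

\section{Powers of the Pontryagin class}\label{secpowers}

In this section $\E=\BP$. The classes $e_j$ for finite $n$ are the images of those constructed here.

Write $S(r\sigma)$ for the unit sphere, and put $G_r(X)=\BP^\star(S(r\sigma)_+\wedge X)$. This is cohomology with coefficients in the cofibre of $a^r$, and $G_1=E_1$. A class in $\BP^\star(X)$ is divisible by $a^r$ exactly when it vanishes in $G_r(X)$. An element of $E_1$ survives to $E_r$ exactly when it lifts to $G_r$.

For $s,t\ge1$ let $Y_{s,t}=S(2s\sigma)\times\CP^{t-1}$. We say that $f^j$ \emph{vanishes over} a space $Y$ mapping to $\CP^\infty$ if it pulls back to zero on the Thom space of $jL$ over $Y$. Relative cup products show that if $f^i$ and $f^j$ vanish over two invariant open sets, then $f^{i+j}$ vanishes over their union.

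\begin{lemma}\label{base}
If $h$ is a power of $2$, then $f^h$ vanishes over $Y_{h,h}$.
\end{lemma}

\begin{proof}
By Theorem \ref{stunted}, $p^h\in E_1(P_{2h})$ lifts to a class $\tilde T\in G_{4h-1}(P_{2h})$. Let $w\in G_{4h-1}(P_h)$ be the difference between the images of $f^h$ and $\tilde T$. It has level $0$ and vanishes in $G_1$. We claim that it vanishes in $G_{2h}$.

Suppose it vanishes in $G_i$, with $1\le i<2h$. Then $w=a^iw'$ for some $w'\in G_{4h-1-i}$ of level $-i$. As $4h-1-i\ge i+1$, the reduction of $w'$ survives to $E_{i+1}(P_h)$. By Theorem \ref{stunted}, this page is concentrated in levels divisible by a power of $2$ greater than $i$, so it is zero in level $-i$. Hence $w'$ has the same reduction as some $w''\in\BP^\star(P_h)$ with $a^iw''=0$. Then $w=a^i(w'-w'')$ vanishes in $G_{i+1}$. This proves the claim.

So in $G_{2h}(P_h)$ the class $f^h$ comes from $P_{2h}$. It therefore restricts to zero on $\CP^{2h-1}/\CP^{h-1}$, which is the Thom space of $hL$ over $\CP^{h-1}$.
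\end{proof}

The hypothesis of the next lemma is the Hopf-Stiefel condition, and the induction follows the usual recursion for it; see \cite[Chapter 12]{Sha}.

\begin{lemma}\label{hopf}
If $(\alpha+\beta)^j\in(\alpha^s,\beta^t)$ in $\Zq[\alpha,\beta]$, then $f^j$ vanishes over $Y_{s,t}$.
\end{lemma}

\begin{proof}
Use induction on $j$; the hypothesis cannot hold for $j=0$. Let $h$ be the power of $2$ with $h\le j<2h$. If $s,t\le h$, apply Lemma \ref{base}. Otherwise, note that there is no cancellation in
\[
(\alpha+\beta)^j=\alpha^h(\alpha+\beta)^{j-h}+\beta^h(\alpha+\beta)^{j-h},
\]
so every monomial on the right lies in $(\alpha^s,\beta^t)$.

Suppose $s>h$. The monomial $\alpha^{j-h}\beta^h$ shows that $t\le h$, and the first summand shows that $(\alpha+\beta)^{j-h}\in(\alpha^{s-h},\beta^t)$. So $f^h$ vanishes over $Y_{h,t}$ and $f^{j-h}$ vanishes over $Y_{s-h,t}$. The sphere $S(2s\sigma)$ is the join of $S(2h\sigma)$ and $S(2(s-h)\sigma)$. Hence $Y_{s,t}$ is the union of two invariant open sets that deform onto $Y_{h,t}$ and $Y_{s-h,t}$, and $f^j$ vanishes over it.

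If $t>h$, argue in the same way, covering $\CP^{t-1}$ by the complements of two complementary linear subspaces $\CP^{h-1}$ and $\CP^{t-h-1}$.
\end{proof}

The Thom class gives a ring map from $\BP$ to mod $2$ Borel cohomology. The value of the latter on $\CP^m$ is $\Zq[a,u,U^{\pm1}]/(u^{m+1})$. Here $a$ is not a zero divisor, so the BSS has no differentials. We therefore have ring maps
\[
\phi:E_r(\CP^m)\lra\Zq[u,U^{\pm1}]/(u^{m+1}),
\]
which kill every $v_k$ and satisfy $\phi\,d_r=0$.

\begin{thm}\label{divide}
For $0\le j\le m$ there is a class $e_j\in\BP^\star(\CP^m)$ with $a^{2s_j}e_j=p^j$. Its reduction has weight $j+b_j$ and exponent $-s_j$, and $\phi(e_j)=u^{j+b_j}U^{-s_j}$.
\end{thm}

\begin{proof}
If $s_j=0$, which is the case exactly when $j<N$, take $e_j=p^j$. Otherwise, \eqref{sj} shows that $(\alpha+\beta)^j\in(\alpha^{s_j},\beta^{m-j+1})$. By Lemma \ref{hopf}, $f^j$ is divisible by $a^{2s_j}$ on the Thom space of $jL$ over $\CP^{m-j}$. This space is $\CP^m/\CP^{j-1}$, and $f^j$ pulls back to $p^j$ on $\CP^m$. So $e_j$ exists.

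As a real $C_2$-bundle, $L\otimes_\R\C=L\oplus(L\otimes\sigma)$. We have $w_1(\sigma)=aU^{-1}$, $w_2(L)=uU^{-1}$ and $w_2(L\otimes\sigma)=w_2(L)+w_1(\sigma)^2$. So $p$ maps to $u(u+a^2U^{-1})$ in mod $2$ cohomology, and $p^j$ maps to
\[
\sum_{b\le m-j}\binom jb\,a^{2(j-b)}u^{j+b}U^{b-j}.
\]
The lowest power of $a$ occurs for $b=b_j$. Divide by $a^{2s_j}$ and set $a=0$.
\end{proof}

Since $R$ has no elements of positive weight, the reduction of $e_j$ is a unit of $\Zp$ times $u^{j+b_j}U^{-s_j}$, plus terms involving higher powers of $u$. It is therefore nonzero for every $n$.

\section{$ER(n)^*(\CP^m)$}\label{seccpm}

Fix $m$, and recall that $N=\lfloor m/2\rfloor+1$ and $M_k=\Lambda_k/(\xi,p^N)$. We begin with one algebraic lemma and one combinatorial lemma.

\begin{lemma}\label{kernel}
Let $1\le k<n\le\infty$ and $h=2^{k-1}$. The kernel of $v_k$ on $M_k$ is
\[
K_{k+1}=R/I_{k+1}\{\,p^i:\ \max(N-h,h)\le i<N\,\}.
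\]
\end{lemma}

\begin{proof}
If $N\le h$, then $M_k=\Lambda_k/(p^N)$ and the kernel is zero. Let $N>h$ and put $\mu=\max(N-2h,0)$, so that $\mu+h=\max(N-h,h)$. By Lemma \ref{algebra} we can write $\xi_k=\epsilon v_k+p^h\gamma$, where $\gamma$ lifts $\xi_{k+1}$ and $\epsilon$ has constant term $1$. Then in $\Lambda_k$
\[
p^\mu\xi\equiv\epsilon v_kp^{\mu+h}\pmod{p^N},
\]
so $p^{\mu+h}$ is in the kernel.

Conversely, let $v_k\alpha\equiv\beta\xi$ mod $p^N$. Then $p^N$ divides $\beta p^{2h}\xi_{k+1}$ in $\Lambda_{k+1}$, so $\beta=p^\mu\beta'+v_k\beta''$. As $v_k$ is injective on $\Lambda_k/(p^N)$, we get $\alpha\equiv\epsilon\beta'p^{\mu+h}+\beta''\xi$ mod $p^N$. So $p^{\mu+h}$ generates the kernel.

Finally, suppose $\alpha p^{\mu+h}\equiv\beta\xi$ mod $p^N$. Then $p^\mu$ divides $\beta$, and so $\alpha\in(\xi_k,p^{N-\mu-h})$. This ideal equals $(v_k,p^{N-\mu-h})$, because $N-\mu-h\le h$. So it is the annihilator of $p^{\mu+h}$.
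\end{proof}

We also put $K_1=R/I_1\{u^m\}$ for $m$ odd, and $K_1=0$ for $m$ even.

Now fix $k\ge1$ and $h=2^{k-1}$. By the \emph{digit} of $j$ we mean its binary digit of $h$. Every $j\in D_{k-1}$ satisfies $j>m-h$. Define two sets of integers in $[0,m]$:
\begin{align*}
O&=\{\,j\in D_{k-1}:\ j\text{ has digit }0\text{ and }j\ge2h\,\},\\
Q&=\{\,j\notin D_{k-1}:\ j\text{ has digit }1\text{ and }j>m-h\,\}.
\end{align*}

\begin{lemma}\label{count}\
\begin{enumerate}
\item $D_k$ is the disjoint union of $D_{k-1}$, $Q$ and $O-h=\{j-h:j\in O\}$.
\item If $j\in D_{k-1}$, then $s_j\not\equiv0$ mod $h$. If $j\in Q$, then $s_j\equiv h$ mod $2h$. If $j\in O$, then $b_{j-h}=b_j+h$ and $s_{j-h}=s_j-2h$.
\item $O\cup(O-h)$ is the set of $j\in D_k$ with $r_k(j)<4h-1$.
\item $|O|+|Q|$ is the rank of $K_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $j$ has digit $0$, then $j\in D_k$ if and only if $j\in D_{k-1}$. If $j$ has digit $1$ and $j>m-h$, then $j$ lies in $D_k$ and in exactly one of $D_{k-1}$ and $Q$. If $j$ has digit $1$ and $j\le m-h$, then $j\in D_k$ if and only if $j+h\in O$.

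(2) Recall that $\binom jb$ is odd exactly when the binary ones of $b$ are among those of $j$. For $j>m-h$ we have $b_j\le(j\bmod h)$, with equality exactly when $j\notin D_{k-1}$, and $s_j$ has the same digit as $j$. This gives the first two claims. For $j\in O$, the number $j-h$ is congruent to $h+(j\bmod h)$ mod $2h$, and $m-(j-h)=h+(m-j)<2h$. So $b_{j-h}=h+b_j$, and the formula for $s_{j-h}$ follows.

(3) If $m<2h$, both sets are empty. If $m\ge2h$, every $j\in D_{k-1}$ exceeds $h$, so the condition $j\ge2h$ in the definition of $O$ is automatic. By (1) and the proof of (2), $(s_j\bmod2h)<h$ then holds precisely for $j\in O\cup(O-h)$.

(4) This is clear for $k=1$, so let $k\ge2$. If $m<2h$, then $O$ is empty and $Q=\{h+i:0\le2i\le m-h\}$. This has $\max(N-h/2,0)$ elements, which is the rank of $K_k$.

If $m\ge2h$, the rank is $h/2$. Let $m_0=m\bmod h$, and index the integers $m-h<j\le m$ by $i=j\bmod h$. For $i\le m_0$, $j$ has the same digit as $m$, and $j\in D_{k-1}$ if and only if $2i>m_0$. For $i>m_0$, $j$ has the opposite digit, and $j\in D_{k-1}$ if and only if $2i>m_0+h$. So if $m$ has digit $0$, then $O\cup Q$ corresponds to the $h/2$ values of $i$ with $m_0<2i\le m_0+h$. If $m$ has digit $1$, it corresponds to the other $h/2$ values.
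\end{proof}

\begin{thm}\label{pages}
Let $1\le k\le n\le\infty$ and $h=2^{k-1}$. As $R[U^{\pm2h}]$-modules,
\begin{equation}\label{page}
E_{2h}(\CP^m)=\Big(M_k\ \oplus\ K_kU^h\ \oplus\ R/I_k\{e_j:j\in D_{k-1}\}\Big)[U^{\pm2h}].
\end{equation}
The differentials $d_r$ with $2h\le r<4h-1$ consist of one for each $j\in O$. It has length $r_k(j)$, and it takes a basis element of $K_kU^h[U^{\pm2h}]$ to $v_ke_j$. With $W=U^{2h}$,
\begin{equation}\label{lastpage}
E_{4h-1}(\CP^m)=\Big(M_k\oplus R/I_k\{e_j:j\in(D_{k-1}\setminus O)\cup Q\}\oplus R/I_{k+1}\{e_j:j\in O\}\Big)[W^{\pm1}],
\end{equation}
where $We_j=e_{j-h}$ for $j\in O$. On this page $d_{4h-1}$ is determined by $d_{4h-1}W=v_k$ and the Leibniz rule.
\end{thm}

\begin{proof}
We first compute $E_2$. There is a short exact sequence of complexes $E_1(P_{m+1})\to E_1(P_0)\to E_1(\CP^m)$. By Theorem \ref{stunted}, $E_2(\CP^m)$ is the cokernel of
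\[
p^N:\Lambda_1/(p^{\delta_1(m+1)}\xi_1)\lra\Lambda_1/(p\xi_1)
\]
in even exponents, and its kernel in odd exponents. The cokernel is $M_1$. The kernel is zero for $m$ even. For $m$ odd it is free over $R/I_1$ on the class $\xi_1p^N=\xi p^{N-1}$, which is the image of $up^{N-1}U=\pm u^mU$ under the connecting homomorphism. This proves \eqref{page} for $k=1$.

Assume \eqref{page} for some $k$. In Steps 1--3 we take $n=\infty$.

\emph{Step 1: the basis.} The first summand of \eqref{page} is the part in exponents divisible by $2h$. The second lies in exponents congruent to $h$ mod $2h$. By Lemma \ref{count}(2), the third lies in exponents not divisible by $h$. The second and third are free over $R/I_k$. By a \emph{basis element} we mean one of their listed generators times a power of $W$.

Every basis element has weight in the interval $(m-h,m]$, and $\phi$ takes it to a nonzero monomial. No two basis elements have the same degree. This is clear in the second summand. In the third, the weight minus the exponent of $e_jW^i$ is congruent to $2j$ mod $2h$, and the elements of $D_{k-1}$ are distinct mod $h$.

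The only nonzero elements of $R/I_k$ of weight greater than $2-4h$ are $1$ and $v_k$, and $v_k$ has weight $1-2h$. So $v_k$ times a basis element has weight at most $m-h$. We conclude:
\begin{quote}
$(*)$ In exponents not divisible by $2h$ and weights greater than $m-h$, every nonzero element of $E_{2h}$ is a basis element, and it is the only one in its degree.
\end{quote}

\emph{Step 2: the form of the short differentials.} Let $h<\ell<2h$. The differential $d_{2\ell-1}$ vanishes on $\Lambda$, on $W^{\pm1}$ and on the $e_j$. So it vanishes on the first and third summands. By \eqref{degree}, it maps what is left of the second summand to the part of the third spanned by the $e_jW^i$ with $s_j\equiv\ell-h$ mod $2h$. No other differential in this range affects that part.

Suppose, by induction on $\ell$, that what is left of the second summand is free on a subset of its basis, and let $\kappa$ belong to that subset. The weight of $d_{2\ell-1}\kappa$ is at least $m-3h+3$. So its coefficients with respect to the basis have weight at least $3-3h$, and each of them is $0$, $1$ or $v_k$. The coefficient $1$ is excluded because $\phi\,d_{2\ell-1}=0$. Hence $d_{2\ell-1}\kappa$ is zero or $v_k$ times a single basis element. Different $\kappa$ have different degrees, and so different targets. The kernel is again free on a subset of the basis, which continues the induction.

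These differentials commute with $W$. So they match some of the generators of $K_k$ bijectively with some of the $j\in D_{k-1}$. If $j$ is matched, then $v_ke_j$ is hit by the differential of length $2h-1+2(s_j\bmod2h)$.

\emph{Step 3: the count.} Let $j\in Q$. By Theorem \ref{divide} and Lemma \ref{count}(2), $e_j$ has exponent congruent to $h$ mod $2h$, weight greater than $m-h$, and $\phi(e_j)\ne0$. By $(*)$ it is a basis element of the second summand, and it is a permanent cycle. Its weight minus its exponent is $2j$, and the elements of $Q$ are distinct mod $h$. So different $j$ give different generators of $K_k$. Thus at least $|Q|$ generators are unmatched.

Let $j\in O$. By Lemma \ref{count}(2), $e_{j-h}$ and $We_j$ have the same degree. Both have nonzero image under $\phi$, so $(*)$ gives $e_{j-h}=We_j$ in $E_{2h}$. Since $e_{j-h}$ and $e_j$ are permanent cycles, in $E_{4h-1}$ we have
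\[
0=d_{4h-1}(e_{j-h})=d_{4h-1}(We_j)=v_ke_j .
\]
So $v_ke_j$ has already been hit, and $j$ is matched.

By Lemma \ref{count}(4), this accounts for all the generators of $K_k$. The matched indices are exactly those in $O$, and the unmatched generators are, up to powers of $W$, the $e_j$ with $j\in Q$. This proves the description of the short differentials, and \eqref{lastpage}, for $n=\infty$.

\emph{Step 4: finite $n$.} Let $k\le n<\infty$. The listed generators in \eqref{page} are the images of those for $\BP$. So the identifications and the differentials of Steps 2 and 3 hold for them by naturality. Multiplication by $v_k$ is still injective on $R/I_k$, with cokernel $R/I_{k+1}$. Taking homology therefore gives \eqref{lastpage} again.

\emph{Step 5: the last differential.} Let $k\le n\le\infty$. The page \eqref{lastpage} is generated over $R[W^{\pm1}]$ by permanent cycles. So $d_{4h-1}$ is multiplication by $v_kW^{-1}$ on odd powers of $W$, and it is zero on even powers. For $k<n$, Lemma \ref{kernel} shows that the first summand contributes $(M_{k+1}\oplus K_{k+1}W)[W^{\pm2}]$ to the homology. The second contributes $R/I_{k+1}[W^{\pm2}]\{e_j\}$ for each of its generators. The third survives, and it equals $R/I_{k+1}[W^{\pm2}]\{e_j,e_{j-h}:j\in O\}$. By Lemma \ref{count}(1), the total is \eqref{page} for $k+1$.
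\end{proof}

\begin{proof}[Proof of Theorem \ref{cpm}]
The image of $d_1$ is the image in $A/(u^{m+1})$ of $(2,\xi)\Lambda$ in even exponents, and of $(u-c(u))\Lambda$ in odd exponents. We have $\Lambda\cap u^{m+1}A=p^N\Lambda$. Also, for $\alpha\in\Lambda$, the product $\alpha(u-c(u))$ lies in $u^{m+1}A$ exactly when $p^{\lceil m/2\rceil}$ divides $\alpha$. This gives the $x^1$-torsion generators.

The short differential attached to $j\in O$ has image
\[
R/I_k[W^{\pm1}]\{v_ke_j\}=R/I_k[W^{\pm2}]\{v_ke_j,\ v_ke_{j-h}\},
\]
and $r_k(j-h)=r_k(j)$. The image of $d_{4h-1}$ is $v_k$ times the even powers of $W$ in the first two summands of \eqref{lastpage}. By Lemma \ref{count}(1) and (3), these are the stated modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtwo}]
Part (1) is Theorem \ref{divide} and the paragraph after it, with $y=1$.

For (2), since $x$ is nilpotent, it is enough to account for the $x^r$-torsion generators. Those with $r=1$ are reductions of norms. The module $M_k$ is spanned over $R$ by the $e_j=p^j$ with $j<N$. So by Theorem \ref{cpm}, the generators with $r>1$ are $R$-linear combinations of the elements $v_kU^{2^{k+1}i}e_j$. Each $v_kU^{2^{k+1}i}$ is a boundary in the BSS for a point, and so lifts to the coefficient ring.

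For (3), the multiples of $x$ in $ER(n)^i(\CP^m)$ form a $\Zq$-vector space. The quotient by them embeds in the free $\Zp$-module $E(n)^i(\CP^m)$, so it is free and splits off. Both summands can be read from \eqref{filtration} and Theorem \ref{cpm}.

For (4), we always have $d_1\ne0$. Any other odd $r\le2^{n+1}-1$ can be written as $2^k-1+2s$ with $1\le k\le n$ and $1\le s\le2^{k-1}$. Take $m=2^k+s$. Then $m\in D_k$, $s_m=m$ and $r_k(m)=r$.
\end{proof}

\end{document}
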